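# The Critical Number of Generations for the Loss of Tension in a Membrane with Sparse Poisson Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

How many times must the clusters of a sparse Poisson system of holes be replaced by their convex hulls before they fill the space? Menshikov, Rybnikov and Volkov proved that a finite nonrandom number $N(\mu,\lambda)$ of iterations suffices, whatever the intensity $\lambda$ and the law $\mu$ of the holes. We find its sharp logarithmic asymptotics. For every $d\ge2$ and every $\mu$, the ratio of $\log(1+N)$ to $\lambda^{-2/(d-1)}\log(1/\lambda)$ has a finite limit as $\lambda\to0$. The limit is positive if and only if the holes are uniformly bounded, and it is then given by a variational problem for convex bodies whose Gauss curvature is bounded below. We also obtain the sharp threshold in a finite region.

# 1 Introduction

A stretched membrane carries no tension in the convex hull of a connected group of holes. This hull may reach other holes, so that the slack region spreads step by step. Menshikov, Rybnikov and Volkov (1999) showed that for Poisson holes of any intensity $\lambda$, with independent shapes of any law $\mu$, a finite number $N(\mu,\lambda)$ of steps produces a cluster whose convex hull is $\mathbb R^d$. The journal version (2002) adds that $N>2$ for small $\lambda$, and we know of no better lower bound. Here we prove that
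$$\log(1+N(\mu,\lambda))=\Big(\frac{\Gamma(\mu)}d+o(1)\Big)\lambda^{-2/(d-1)}\log\frac1\lambda ,\qquad \lambda\to0 .$$
The constant $\Gamma(\mu)$ is defined in Section 2. It involves the critical point of an auxiliary model, for which we have no closed formula.

The mechanism is as follows. A convex surface advances by itself wherever its Gauss curvature is below a certain multiple of $\lambda^2$. The critical size is therefore of order $\lambda^{-2/(d-1)}$. The cheapest way to reach it is by chains of overlapping holes, each hole costing a factor of about $\lambda$.

Martin-Calle and Pierre-Louis (2023) simulated the same process for discs, under the name of domain convexification. Their heuristic analysis suggests a critical intensity of order $(\log L)^{-2/3}$ in a planar region of size $L$. Corollary 3.4 shows that the true order is $(\log\log L/\log L)^{1/2}$. Early and Volkov (2026) study intensities that decay at infinity. For lattice bootstrap percolation, the order of the threshold is due to Aizenman and Lebowitz (1988), and the sharp constant to Holroyd (2003) and Balogh, Bollobás, Duminil-Copin and Morris (2012); see also Duminil-Copin and Hartarsky (2023).

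Several of our devices are borrowed. Droplets come from Aizenman and Lebowitz. The parabolic scaling is that of Calka, Schreiber and Yukich (2013) and Calder and Smart (2020). The path counting resembles that of Dirr et al. (2010), and the removal of bad configurations is a form of the deletion method (see Janson and Ruciński (2004)). Proposition 3.9 uses a random tilt in the manner of the Alexandrov–Bakelman–Pucci estimate, and the approachability step of Blackwell (1956).

## 1.1 Defects and droplets

Throughout, $d\ge2$ and
$$n=d-1,\qquad R=\lambda^{-2/n}.$$
Closed balls are denoted by $B(x,r)$, and $B(r)=B(0,r)$. Each point $y$ of a Poisson process of intensity $\lambda$ is the center of a *hole* $y+\{tf(u)u:0\le t\le1,\ |u|=1\}$. The positive continuous functions $f$ are independent with law $\mu$.

**Definition 1.1** *The defects of generation $0$ are the holes. A $t$-cluster is a connected component of the union of the defects of generation $t$, and the defects of generation $t+1$ are the convex hulls of the $t$-clusters. Let $N(\mu,\lambda)$ be the least $t$ such that a.s. some $t$-cluster has convex hull $\mathbb R^d$.*

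The process is monotone in the holes. Replacing each hole by its convex hull thus gains at most one generation, and we assume that holes are convex. We call $\mu$ *bounded* if the diameters of the holes are a.s. bounded by a constant. Unless stated otherwise, $\mu$ is bounded and the unit of length is such that this constant is $1$. Let $w_u$ be the random width of a hole in the direction $u$.

**Definition 1.2** *A hole is a droplet. If two droplets built from disjoint sets of holes intersect, the convex hull of their union is a droplet.*

A droplet $K$ comes with a binary tree of mergers, whose nodes are its *subdroplets*. Let $m(K)$ be its number of holes. Widths are subadditive under mergers, so $\operatorname{diam}K\le m(K)$. If $m(K)\ge k$, some subdroplet has between $k$ and $2k$ holes. Every defect produced by finitely many holes is a droplet, and the evolution of $m$ holes stops within $m$ generations.

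**Lemma 1.3** *Let $\varphi$ be convex and $G$-Lipschitz on a droplet $K$, and let $t\ge\min_K\varphi$. Then at least $(\max_K\varphi-t)/G$ holes of $K$ meet $\{\varphi>t\}$.*

*Proof.* This is clear for a hole. Let $K$ be the merger of $K_1$ and $K_2$, and use induction. The maximum is attained on $K_1\cup K_2$, which settles the case where both meet $\{\varphi\le t\}$. If only $K_1$ does, all holes of $K_2$ count, and $\max_{K_2}\varphi\le\max_{K_1}\varphi+Gm(K_2)$. If neither does, all holes count, and $\max_K\varphi\le t+Gm(K)$. □

## 1.2 Results used

Besides the Harris–FKG inequality for Poisson processes, we use the following facts.

* For a family of finite sets of marked points in a bounded region, the probability that the Poisson process contains $m$ disjoint members is at most the $m$-th power of the probability that it contains one (van den Berg (1996)).
* A site percolation with fixed range of dependence and density tending to $1$ dominates an independent one with density tending to $1$ (Liggett, Schonmann and Stacey (1997)).
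* The concave functions on a cube in $\mathbb R^n$, with given bounds on their values and Lipschitz constants, have a uniform $\epsilon$-net of size $\exp(C\epsilon^{-n/2})$ (Bronshtein (1976)).
* Convex functions and convex surfaces have second order expansions almost everywhere, and the integral of the resulting Gauss curvature is at most the area of $\mathbb S^{d-1}$ (Alexandrov; see Schneider (2014)).

# 2 Two Limiting Models

## 2.1 The critical curvature

Seen from a nearly flat surface, a hole acts like a vertical segment. Let $w$ be a bounded random variable. Place segments $\{x\}\times[z-w,z]$, with independent copies of $w$, at the points $(x,z)$ of a Poisson process of intensity $\rho$ in $\mathbb R^n\times\mathbb R$. Discard those with $w\le0$. Let $\langle P\rangle$ be the smallest convex set that contains $P$ and contains every segment it meets. Each of its points is reached by absorbing finitely many segments in succession. Put
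$$\zeta=z+|x|^2/2,\qquad \Pi_h=\{|x|^2\le h,\ \zeta\le0\},\qquad \mathcal G(h,\delta)=\{(0,\delta h)\in\langle\Pi_h\rangle\}.$$

**Definition 2.1** *The model is pinned if $\liminf_{h\to\infty}\mathsf P(\mathcal G(h,\delta))=0$ for every $\delta\in(0,1]$. Let $\rho_c(w)$ be the supremum of the intensities at which it is pinned. The critical curvature is $\kappa(u)=\rho_c(w_u)^{-2}$.*

We shall often use the following consequence of concavity.

(L) A concave function on $\{|x|^2\le h\}$ that is at least $-|x|^2/2$, and at most $h$ at the origin, is $O(h)$ in absolute value. It is $O(\sqrt h)$-Lipschitz on $\{|x|\le\frac34\sqrt h\}$.

**Lemma 2.2** *The function $\kappa$ is positive, finite and continuous. Moreover, $\rho_c(w_u\pm\sigma)\to\rho_c(w_u)$ uniformly in $u$ as $\sigma\to0$.*

*Proof.* Let a point $q$ with $\zeta(q)>0$ lie in the hull of $\Pi_h$ and some segments. The affine function $\zeta-|x-x(q)|^2/2$ is nonpositive on $\Pi_h$, so it is at least $\zeta(q)$ at the top of one of these segments. Repeat this at the point where that segment met the preceding hull. On $\mathcal G(h,\delta)$, starting from $q_0=(0,\delta h)$, we obtain tops $q_1,\dots,q_m$ of distinct segments with
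$$\zeta(q_{i+1})-\zeta(q_i)\ge|x(q_{i+1})-x(q_i)|^2/2-1,\qquad \zeta(q_m)\le1 .$$
Weighting each step by $e^{\zeta(q_i)-\zeta(q_{i+1})}$ bounds the expected number of such sequences by $e^{1-\delta h}\sum_m(C\rho)^m$. Hence $\rho_c(w_u)>0$.

Next choose $a>0$ with $\mathsf P(w_u>5a)>0$. If $\mathcal G(h,1)$ fails, (L) applies to the upper boundary of $\langle\Pi_h\rangle$. By Bronshtein's theorem, over a cube of side $c\sqrt h$ this boundary is within $a$ of one of $\exp(Ch^{n/2})$ fixed functions $g$. No segment over the cube then reaches from $g-2a$ to $g+2a$. For a given $g$ this has probability at most $\exp(-c\rho h^{n/2})$. Hence $\rho_c(w_u)<\infty$.

The map $(x,z)\mapsto(\sqrt t\,x,tz)$ shows that $\rho_c(tw)=t^{-1-n/2}\rho_c(w)$. If $\mathsf P(w>a)\le t\,\mathsf P(w'>a)$ for all $a\ge0$, a monotone coupling gives $\rho_c(w)\ge\rho_c(w')/t$. Given $t>1$, choose $a_0>0$ with $\mathsf P(\min_uw_u>2a_0)\ge1/t$, and let $\sigma=a_0(1-1/t)$. Treating $a\le a_0$ and $a>a_0$ separately, we find
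$$\mathsf P(w_u+\sigma>a)\le t\,\mathsf P(tw_u>a),\qquad \mathsf P(w_u>a)\le t\,\mathsf P(t(w_u-\sigma)>a).$$
So $\rho_c(w_u\pm\sigma)$ is within a factor $t^{2+n/2}$ of $\rho_c(w_u)$. Since $|w_u-w_{u'}|\le|u-u'|$, the remaining assertions follow. □

## 2.2 The cost of a convex set

**Definition 2.3** *A closed convex set $S$ is stable if, whenever a solid ellipsoid contained in $S$ touches $\partial S$ at a point with outer normal $u$, the Gauss curvature of the ellipsoid there is at least $\kappa(u)$.*

The space $\mathbb R^d$, sets with empty interior, and balls of radius at most $r_*=(\max\kappa)^{-1/n}$ are stable. Shrinking preserves stability. If a stable set has interior, its Gauss curvature is at least $\kappa(u)$ at every boundary point with a second order expansion, since otherwise a small ellipsoid would violate the definition. Integrating, and recalling that an unbounded convex surface has infinite area, we obtain:

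(A) A stable set with nonempty interior is either $\mathbb R^d$ or a compact body of surface area at most $|\mathbb S^{d-1}|/\min\kappa$.

An intersection $S$ of stable sets $S_i$ is stable. Indeed, suppose that an ellipsoid $E\subset S$ violates the definition at $p$. Shrink it slightly toward $p$, and then slide it in the normal direction $u$. It leaves $S$ at once, so after an arbitrarily short slide it touches some $\partial S_i$ from inside. The point of contact is not interior to $E$ and hence is close to $p$. As $\kappa$ is continuous, $S_i$ is not stable.

Let $[A]$ be the smallest stable set containing $A$. Let $\|\cdot\|$ be the norm whose unit ball has support function $\operatorname{ess\,sup}w_u$. Then $\|v\|\ge|v|$, and a.s. $\|x-y\|\le m(K)$ for any two points of any droplet $K$.

**Definition 2.4** *A segment with endpoints $x,y$ is constructible at cost $\|x-y\|$. If intersecting sets $A,A'$ are constructible at costs $g,g'$, then $[A\cup A']$ is constructible at cost $g+g'$. Let $F(K)$ be the infimum of the costs of constructible sets containing $K$, and put*
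$$\Gamma(\mu)=F(\mathbb R^d).$$
*For unbounded $\mu$ put $\Gamma(\mu)=0$.*

**Lemma 2.5** *The function $F$ is monotone and translation invariant, and $0<\Gamma<\infty$. For compact convex sets:*

*1) $F([K\cup K'])\le F(K)+F(K')$ if $K\cap K'\neq\emptyset$;*

*2) $F(tK)\le tF(K)$ for $t\ge1$;*

*3) $\min(\operatorname{diam}K,2r_*)\le F(K)\le C\operatorname{diam}K$;*

*4) for each $\epsilon>0$ there is $M$ such that $\operatorname{diam}K\ge M$ implies $F(K)\ge\Gamma-\epsilon$.*

*Proof.* Part 1 is immediate, and part 2 follows from $t[A]\subset[tA]$. By induction, a set constructible at cost $g\le2r_*$ lies in a ball of diameter $g$. A ball lies in the hull of $d$ concurrent segments of comparable length. This proves part 3. Finally, attach to $K$ a small ball $K'$ with $F(K')\le\epsilon$. If $\operatorname{diam}K$ is large, (A) forces $[K\cup K']=\mathbb R^d$. This proves part 4 and the finiteness of $\Gamma$. □

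These definitions make sense in any unit of length. Dilating the holes by $t$ multiplies $\kappa$ by $t^{d+1}$ and $\Gamma$ by $t^{-2d/n}$, so the theorem below does not depend on the unit.

For a rotation invariant law in the plane, $\kappa$ is constant and
$$\Gamma=\frac{2}{\kappa\cdot\operatorname{ess\,sup}\operatorname{diam}(\text{hole})}.$$
The lower bound is part 3. For the upper bound, a planar body with curvature at least $\kappa$ has all widths at most $2/\kappa$. A slightly longer segment and a very short transversal one therefore construct $\mathbb R^2$.

# 3 Percolation of defects at low intensity

We can now state the main result.

**Theorem 3.1** *For every $d\ge2$ and every distribution $\mu$,*
$$\lim_{\lambda\to0}\frac{\lambda^{2/(d-1)}\log(1+N(\mu,\lambda))}{\log(1/\lambda)}=\frac{\Gamma(\mu)}d .$$
*The limit is finite, and it is positive exactly when $\mu$ is bounded. In that case, for $0<\epsilon<\Gamma$ and small $\lambda$, a.s. all clusters of generations up to $\lambda^{-(\Gamma-\epsilon)R/d}$ are bounded.*

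We derive the theorem from two lemmas on bounded $\mu$, which are proved in Subsections 3.1 and 3.2.

**Lemma 3.2** *Let $\epsilon>0$. Uniformly in $L\ge\lambda^{-(\Gamma+\epsilon)R/d}$, the probability that the holes centered in $B(L)$ cover $B(L/2)$ within $CL$ generations tends to $1$ as $\lambda\to0$.*

**Lemma 3.3** *For each $\epsilon>0$ there is $M$ such that, for small $\lambda$, the probability that a droplet of diameter in $[MR,2MR]$ meets $[0,MR]^d$ is at most $\lambda^{(\Gamma-\epsilon)R}$.*

*Proof of the theorem.* Take $L=\lambda^{-(\Gamma+\epsilon)R/d}$ and tile the space by cubes of side $L/\sqrt d$. Call a cube open if the event of Lemma 3.2 occurs around its center. For small $\lambda$ the open cubes dominate a supercritical independent site percolation. By ergodicity, its unique infinite cluster meets each coordinate half-axis in an unbounded set, and so has convex hull $\mathbb R^d$. Thus $N\le CL$.

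If $\mu$ is unbounded, intersect each hole with the ball of radius $b$ about its center. This gives a law $\mu_b$ with $N(\mu,\lambda)\le N(\mu_b,\lambda)$. As $b$ increases, $\kappa$ increases and $\|\cdot\|$ decreases, so one $M$ serves for all $b\ge1$ in part 4 of Lemma 2.5. For large $b$, some segment of length $M$ costs less than $\epsilon$. Hence $\Gamma(\mu_b)\to0$, which settles the unbounded case.

For the lower bound let $2\epsilon<\Gamma$ and $T=\lfloor\lambda^{-(\Gamma-2\epsilon)R/d}\rfloor$. An *$L$-nucleus* is a finite set of holes, with union of diameter at most $2L$, which by itself produces a cluster of diameter at least $L$ by generation $T$. We locate a nucleus by its convex hull.

Suppose that defects of a generation $t\le T$, each of diameter less than $L$, have a connected union of diameter at least $L$. Adding them one at a time, we find an $L$-nucleus among their holes. In particular, any finite set of holes that produces a cluster of diameter at least $L>1$ by generation $T$ contains an $L$-nucleus: consider the first generation at which this happens.

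Fix an integer $m>2+2\Gamma/\epsilon$. Suppose that all $L$-nuclei of a finite set of holes lie in at most $m$ balls of radius $CL$. We claim that for $t\le T$ these balls, and all $t$-clusters of diameter at least $L$, are covered by at most $m$ disjoint balls with radii summing to at most $C'mL(t+1)$. Indeed, the defects of generation $t$ of diameter at least $L$ lie in the balls of the previous step, by convexity. Every point of a $t$-cluster of diameter at least $L$ is within $2L$ of such a defect or of a nucleus. So it suffices to increase each radius by $2L$, and then to replace intersecting pairs of balls repeatedly by one ball with the sum of their radii.

Let $\Theta=C_0mT$ with $C_0$ large, and let $L_j=\Theta^jMR$. By the claim, every $L_{j+1}$-nucleus contains $m$ $L_j$-nuclei at mutual distances at least $10dL_j$. Let $p_j$ be the probability that an $L_j$-nucleus meets a given cube of side $L_j$. Independence gives
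$$p_{j+1}\le x_j^m,\qquad\text{where } x_j=C\Theta^dp_j .$$
Lemma 3.3 gives $x_0\le\lambda^{\epsilon R/2}$. By the choice of $m$, it follows inductively that $x_{j+1}\le C\Theta^dx_j^m\le x_j^2$. By the Borel–Cantelli lemma, a.s. for all large $j$ no $L_j$-nucleus meets $B(3L_{j+1})$.

Now use induction on $t\le T$, assuming that each defect of generation $t$ is produced by finitely many holes. One with diameter in $[L_j,L_{j+1})$ contains an $L_j$-nucleus, so for large $j$ it misses $B(L_{j+1})$. Hence, for large $j$, all defects meeting $B(L_{j+1})$ have diameter less than $L_j$. The defects therefore form a locally finite family, and an unbounded $t$-cluster would yield an $L_j$-nucleus in $B(L_{j+1})$ for all large $j$. So every $t$-cluster is a finite union of defects, which completes the induction. □

**Corollary 3.4** *Let $\mu$ be bounded, let $0<\epsilon<1$, and put*
$$\lambda_L=\left(\frac{(d-1)\Gamma}{2d}\cdot\frac{\log\log L}{\log L}\right)^{(d-1)/2}.$$
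*As $L\to\infty$, the probability that the holes centered in $B(L)$ eventually cover $B(L/2)$ tends to $1$ for $\lambda=(1+\epsilon)\lambda_L$, and to $0$ for $\lambda=(1-\epsilon)\lambda_L$.*

*Proof.* Here $\Gamma R\log(1/\lambda)\sim(1\pm\epsilon)^{-2/n}d\log L$. In the first case apply Lemma 3.2. In the second, covering requires a subdroplet of diameter in $[MR,2MR]$, so Lemma 3.3 and a union bound apply. □

## 3.1 Proof of Lemma 3.2

A convex set *absorbs* a hole that meets it by becoming the convex hull of their union. For compact convex sets, write $A\to A'$ if there are $M,c>0$ such that, for all small $\lambda$, with probability at least $c$ the set $RA$ grows to contain $RA'$ by absorbing holes centered in $B(MR)$. By the FKG inequality this relation is transitive, the set $U=\{x:A\to\{x\}\}$ is convex, and $A\to A'$ for each compact convex $A'$ in the interior of $U$.

**Proposition 3.5** *The closure of $U$ is stable.*

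*Proof.* Suppose that an ellipsoid $E\subset\overline U$ violates Definition 2.3 at $p$, with normal $u$. Choose a paraboloid $\{p+Jx-|x|^2u/2\}$, with $J:\mathbb R^n\to u^\perp$ linear, that is strictly more curved than $E$ at $p$ but still has Gauss curvature below $\kappa(u)$. Then $\rho:=|\det J|>\rho_c(w_u)$. By Lemma 2.2 there are $\sigma,\delta>0$ such that $\liminf_h\mathsf P(\mathcal G(h,\delta))>0$ for intensity $\rho$ and lengths $w_u-2\sigma$.

Let $\theta$ be a small constant, put $h=\theta R$, and use the coordinates
$$(x,z)\mapsto R(p-\delta\theta u/2)+\sqrt R\,Jx+zu .$$
The centers have intensity $\rho$ in these coordinates, and the holes have horizontal diameter $O(R^{-1/2})$. The cap $\{-2h\le z\le-|x|^2/2\}$ is $RA'$ for a fixed set $A'$ interior to $E$. Thus $A\to A'$.

Associate with each hole the vertical segment over its center whose range of heights is that of the hole, shortened by $\sigma$ at each end. These segments form the model just mentioned. On $\mathcal G(h,\delta)$, follow a sequence of absorptions of segments that reaches $(0,\delta h)$. Starting from $RA'$, we keep the upper boundary $f$ of the actual hull above that of the hull in the segment model.

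As long as $f(0)<\delta h$, (L) shows that $f$ varies by at most $C\sqrt\theta\le\sigma$ across any hole involved. Consider the next segment. Its bottom is not above the graph of $f$, so neither is the lowest point of its hole. If the highest point is also below the graph, so is the segment. Otherwise the hole meets the graph and is absorbed. After that, either $f(0)\ge\delta h$ or the segment lies below the new graph.

So with probability bounded below, $RA'$ grows to contain $(0,\delta h)$, using holes within distance $O(R)$. This means that $p+\delta\theta u/2\in U$, although $u$ is an outer normal of $\overline U$ at $p$. □

Define the *price* of a compact convex set $A$ as the infimum of those $g$ for which, for some $M$ and all small $\lambda$, the holes centered in $B(MR)$ eventually cover $RA$ with probability at least $\lambda^{gR}$. We claim that if $S$ is constructible at cost $g$ and $t\ge1$, then every compact convex subset of $tS$ has price at most $tg$.

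First let $S$ be a segment. Consider the vectors $v$ for which some hole contains the segment from $0$ to $v$ with probability at least $c_v\lambda$ for all small $\lambda$. They include a small ball, on which $c_v$ is uniform, and their closed convex hull is the unit ball of $\|\cdot\|$. So if $\|v\|<g'$, then $Rv$ is a sum of at most $g'R+O(1)$ such vectors, with $c_v$ bounded below. By the FKG inequality, the corresponding polygonal path is covered with probability at least $(c\lambda)^{g'R+O(1)}$. Its hull contains the segment from $0$ to $Rv$, as required.

Next let $S=[A\cup A']$, where we may assume that $A,A'$ are compact. By induction and the FKG inequality, $t'\operatorname{conv}(A\cup A')$ has price at most $t'g$ for all $t'\ge1$. If this hull has empty interior, we are done. Otherwise take $t'>t$ and apply Proposition 3.5 to it. The set $\overline U/t'$ is stable, so $\overline U\supset t'S$. Every compact convex subset of $tS$ has a translate interior to $t'S$, and hence has price at most $t'g$. Letting $t'\downarrow t$ proves the claim. In particular, every ball has price at most $\Gamma$.

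By (A) and Proposition 3.5, $B(M)\to B(2M)$ for some $M$. Apply this at intensities smaller than $\lambda$. It shows that any ball of radius $r\ge MR$ doubles with probability at least $c$, using holes within distance $Cr$. Hence, by the FKG inequality, the holes centered in $B(CR^5)$ eventually cover $B(R^5)$ with probability at least $\lambda^{(\Gamma+\epsilon/2)R}$. Outside an event of probability $e^{-R^2}$ there are at most $R^{6d}$ such holes, and then $R^{6d}$ generations suffice.

From here we argue as Menshikov, Rybnikov and Volkov (1999) do. Choose $r_0$ so that a hole contains the ball of radius $r_0$ about its center with probability at least $1/2$. Cover $\partial B(r)$ by $Cr^{n/2}$ caps of $B(r)$ of height $r_0/8$. If $B(r)$ is covered and each cap contains the center of such a hole, the next generation covers $B(r+r_0/4)$. The condition on the caps fails with probability at most $Cr^{n/2}\exp(-c(r/R)^{n/2})$. The sum of these bounds over $r=R^5+jr_0/4$, $j\ge0$, is at most $e^{-cR^2}$.

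Finally, let $L_*=\lambda^{-(\Gamma+\epsilon)R/d}$ and place $c(L_*/R^5)^d$ disjoint translates of $B(CR^5)$ in $B(L_*/10)$. With probability tending to $1$, one of them has its central ball of radius $R^5$ covered, and none of the exceptional events occurs for any of them. This ball then grows at a constant speed until it contains $B(L/2)$. □

## 3.2 Proof of Lemma 3.3

We first remove a small set $Z$ of holes, so that the remaining ones cannot push a surface of more than critical curvature. Then we imitate the growth of any droplet by a construction as in Definition 2.4, paying only for holes that lie in dense groups.

Fix a small $\epsilon$, and take $M$ from part 4 of Lemma 2.5. Only holes in a cube of side $6MR$ matter, and we discard the others. Choose an integer $k\ge2$ and $\gamma>0$ with $d/k+d\gamma\le n\epsilon/4$. Put
$$\ell=R^\gamma,\qquad s=\log^2R,\qquad \eta=1/s .$$
Constants $c,C$ may depend on $\epsilon$, while constants $C_\mu$ depend only on $\mu$ and $d$. Throughout, $\lambda$ is sufficiently small.

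Call a hole *crowded* if at least $k$ centers, including its own, lie within $\ell$ of its center. Join centers at distance at most $\ell$. The components containing crowded holes are spanned by a rooted forest whose trees have at least $k$ vertices each. There are $(j+1)^{j-1}$ rooted forests on $j$ labelled vertices. Consequently
$$\mathsf P(\text{at least $m$ holes are crowded})\le\sum_{j\ge m}\big(C\lambda R^{d/k}\ell^d\big)^j\le\lambda^{(1-\epsilon)m}.\tag{1}$$

Given a set $\mathcal X$ of holes, call $H\in\mathcal X$ *paired* if it is within distance $k$ of another member. Say that $H$ is *attached* to a convex set $P$ if it meets $P$, or if it is paired and within distance $k$ of $P$. A set is *grown from $V$ by $\mathcal X$* if it is obtained from $V$ by adding attached members one at a time and taking convex hulls.

**Proposition 3.6** *Let $K$ be grown from a convex set $V$ by $\mathcal X$. Let $P$ be convex and $O$ closed, with $V\cap O\subset P$. Suppose that $Y=(K\cap O)\setminus P$ is nonempty and at distance more than $k+1$ from $\partial O$. Then some member of $\mathcal X$ meets $Y$ and is attached to $P$.*

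*Proof.* The set $K\setminus Y$ is convex. Indeed, if a segment with ends in it passed through a point of $Y$, the maximal subsegment in $O$ through that point would have both ends in $P$. Also $V\subset K\setminus Y$. Hence some hole used in the growth meets $Y$, and the first such hole is attached to $K\setminus Y$. The points of $K\setminus Y$ responsible for the attachment lie in $O$, and so in $P$. □

Fix $\alpha>0$ with $(1+2\alpha)^{n/2}(1+\epsilon/2)^{-1/2}\le1-\alpha$. A *frame* is a system of coordinates
$$(x,z)\mapsto o+\sqrt R\,Jx+zu,$$
where $|o|\le CR$, $|u|=1$, and $J:\mathbb R^n\to u^\perp$ has singular values in $[R^{-1/10},R^{1/10}]$ and satisfies $|\det J|\le(1-\alpha)\rho_c(w_u)$. As before, $\zeta=z+|x|^2/2$. The *window* of the frame is $\{\alpha|x|^2\le4s,\ |\zeta|\le4s\}$. A *breach* is a set of holes, contained in the window, by which a set containing a point with $\zeta\ge s$ can be grown from $\{\zeta\le0\}$.

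**Proposition 3.7** *Uniformly over frames, the probability that a breach exists is at most $e^{-cs}$.*

*Proof.* By Lemma 2.2, choose small $\beta,\sigma>0$ so that, whenever $|u-u'|\le\sigma$,
$$(1-2\beta)^{-n/2}(1-\alpha)\rho_c(w_u)\le(1-\alpha/2)\rho_c(w_{u'})<\rho_c(w_{u'}+3\sigma).$$
Let $\delta$ be much smaller than $\beta$, and let $p_0>0$ be chosen later. Compare $u$ with a member $u'$ of a finite $\sigma$-net of directions. We obtain $h\ge2(k+1)$, from a finite list independent of $\lambda$, such that $\mathsf P(\mathcal G(h,\delta))\le p_0$ for intensity $(1-2\beta)^{-n/2}|\det J|$ and lengths $w_u+2\sigma$.

Associate with each hole the vertical segment over its center, now lengthened by $\sigma$ at each end. Divide $x$ by $\sqrt h$, and $z,\zeta$ by $h$. We work in the region $|x|\le C\sqrt s$. There the holes have horizontal diameter $O(R^{-2/5})$, and a displacement of true length $k+1$ changes $x$ by $o(1)$ and $\zeta$ by at most $1$.

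For $\xi\in\mathbb R^n$, $t\in\mathbb R$ and $|v|\le1$, put
$$\Pi(\xi,t,v)=\{(1-2\beta)|x-\xi|^2\le1,\ \ \zeta\le t+v\cdot(x-\xi)+\beta|x-\xi|^2\}.$$
Call the triple *blocked* if $\langle\Pi(\xi,t,v)\rangle$ omits the point $x=\xi$, $\zeta=t+\delta$. (Convexity always refers to the coordinates $x,z$.) An affine change of variables turns the complementary event into $\mathcal G(h,\delta)$ for the model above, so it has probability at most $p_0$. By (L), the event depends only on segments at bounded distance from $(\xi,t)$ in the coordinates $(x,\zeta)$.

Tile the $(x,\zeta)$-space by unit cells. Call a cell *good* if all triples of the $\delta$-grid with $(\xi,t)$ within distance $2$ of it are blocked, and no paired hole lies within a suitable constant distance of it. The states of the cells have a range of dependence determined by $d$. A cell is bad with probability at most $C_\delta p_0+o(1)$.

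Suppose that a breach grows $K_0=\{\zeta\le0\}\subset K_1\subset\cdots$. Since $\zeta$ is convex, one of the holes used has a point with $\zeta\ge s/h$. Let $Q_0$ be the cell of that point. Given a cell $Q_i$ with center $(x_i,\zeta_i)$ and $\zeta_i\ge3$, let $K_j$ be the first set that meets it. Maximize the convex function
$$\zeta-\beta\sqrt{1+|x-x_i|^2}$$
over $K_{j-1}$, at a point $p$ of $K_0$ or of a hole. Let $Q_{i+1}$ be the cell of $p$. The first meeting times decrease strictly, so the cells are distinct, and the sequence stops at some $Q_m$ with $\zeta_m<3$. As $K_j$ is within true distance $k+1$ of $K_{j-1}$,
$$\zeta_{i+1}-\zeta_i\ge\beta|x_{i+1}-x_i|-C.\tag{2}$$

We show that $Q_{i+1}$ is bad if $i+1<m$. By maximality, for some $|v_0|\le\beta$,
$$K_{j-1}\subset\{\zeta\le\zeta(p)+v_0\cdot(x-x(p))+\beta|x-x(p)|^2/2\}.$$
Suppose that the cell is good. Take the grid triple $(\xi,t,v)$ nearest to $(x(p),\zeta(p)-\beta/100,v_0)$, and let $P=\langle\Pi(\xi,t,v)\rangle$ and $O=\{|x-\xi|\le1/2\}$. Then $K_0\cap O\subset P$, since $t>1$. The set $Y=(K_{j-1}\cap O)\setminus P$ lies in $\{|x-\xi|\le1/4\}$, at bounded distance from $p$. It contains $p$, because by (L) the top of $P$ over $x(p)$ has $\zeta\le t+C\delta$.

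Proposition 3.6 gives a hole that meets $Y$ and is attached to $P$. It is not paired, so it meets $P$. The upper boundary of $P$ has slope $O(\sqrt s)$ there, and so varies by $o(1)$ across the hole. Thus the lengthened segment meets $P$ without lying in it, which is impossible.

Now weight each step by $e^{\zeta_i-\zeta_{i+1}}$. By (2), the total weight of the possible next cells is at most a constant $C_\beta$. The probability of a breach is therefore at most
$$s^{C}e^{4-s/h}\sum_{m\ge1}C_\beta^m\,\big(C_\delta p_0+o(1)\big)^{(m-1)/C}.$$
The series converges when $p_0$ is small enough. □

Fix a family of $R^{O(1)}$ frames that is $R^{-2}$-dense in the parameters $o,u,J$. A *witness* is a set of holes in one of their windows that either has exactly $\lceil s^d\rceil$ members, or has fewer and is a breach. Every breach in these frames contains a witness. A window contains $O(s^{(d+1)/2})$ holes on average, so a witness exists with probability at most $e^{-cs}$. By van den Berg's inequality,
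$$\mathsf P(\text{there are at least $R$ disjoint witnesses})\le e^{-cR\log^2R}.\tag{3}$$

From now on the argument is deterministic. We assume that there are fewer than $R$ disjoint witnesses, and that the number $\nu$ of crowded holes is at most $\Gamma R$. Let $Z$ consist of the crowded holes and the members of a maximal disjoint family of witnesses. Then
$$|Z|\le2Rs^d,$$
and the holes outside $Z$ contain no breach in any frame of the family. A droplet with no hole in $Z$ has fewer than $k$ holes, since a subdroplet with between $k$ and $2k$ holes consists of crowded ones.

For a symmetric matrix $Q$ and $v\ne0$, write $\mathcal K(Q,v)=\det(Q|_{v^\perp})/|v|^n$. The Gauss curvature of a level surface of $\varphi$ is $\mathcal K(D^2\varphi,\nabla\varphi)$.

**Proposition 3.8** *For every $b$ there is $b'$ with the following property. Let $K$ be a droplet with a hole in $Z$, and let $\varphi$ be a convex $C^{1,1}$ function with $\varphi\le E$ on the $Z$-holes of $K$. Suppose that almost everywhere within distance $R^{2/3}$ of $K$,*
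$$|\nabla\varphi|\le s^b,\qquad s^{-b}I\le R\,D^2\varphi\le s^bI,$$
*and that at almost all of these points with $|\varphi-E|\le R^{2/3}$,*
$$|\nabla\varphi|\ge s^{-b},\qquad \mathcal K(D^2\varphi,\nabla\varphi)\ge(1+\epsilon)R^{-n}\kappa(\nabla\varphi/|\nabla\varphi|).\tag{4}$$
*Then $\varphi\le E+s^{b'}$ on $K$.*

*Proof.* Let $V$ be the hull of the $Z$-holes of $K$, and let $\mathcal X$ consist of its other holes. Then $K$ is grown from $V$ by $\mathcal X$. Indeed, by induction every subdroplet with a hole in $Z$ lies in the largest set so grown: if it merges with a subdroplet having no such hole, the latter is a single hole or consists of fewer than $k$ paired holes, all of them attached.

Mollify $\varphi$ with a symmetric kernel of radius $\tau=\sqrt R\,s^{b_1}$, where $b_1$ is large compared with $b$. Near $K$ the result $\psi$ satisfies
$$0\le\psi-\varphi\le s^{b+2b_1},\qquad |D^3\psi|\le Cs^b/(R\tau).$$
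Over the support of the kernel $\nabla\varphi$ varies by $R^{-1/2}s^{O(1)}$, and $D^2\varphi$ has condition number $s^{O(1)}$. So we may freeze the gradient in (4) at the price of a factor $1-o(1)$. By the concavity of $\det^{1/n}$, the function $\psi$ satisfies the curvature bound in (4), with $1+\epsilon/2$, at points of $K$ where $|\varphi-E|\le s^{O(1)}$.

Suppose that at some stage of the growth the maximum of $\psi$ reaches $E+s^{b+2b_1}+3s^{b+1}$. Let $K'$ be the first such stage and $p$ a maximizer, so that $|\varphi(p)-E|\le s^{O(1)}$. Take $u=\nabla\psi(p)/|\nabla\psi(p)|$ and $o=p-2su$, and choose $J$ with
$$R\,J^{\mathsf T}D^2\psi(p)J=(1+2\alpha)|\nabla\psi(p)|\,I.$$
By the choice of $\alpha$ this is a frame, and its window has diameter $\sqrt R\,s^{O(b)}$. For large $b_1$, Taylor's formula gives
$$\frac{\psi-\psi(p)}{|\nabla\psi(p)|}=\zeta-2s+\alpha|x|^2+o(1)$$
on the window. This remains true for the nearest frame of our family. Let $O$ be the window of that frame.

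Let $P$ be the largest set grown from $\{\zeta\le0\}$ by the members of $\mathcal X$ contained in $O$. There is no breach, so $P\subset\{\zeta<s\}$ and $p\notin P$. The expansion shows that $V\cap O\subset P$, and that
$$(K'\cap O)\setminus P\subset\{0<\zeta\le2s+1-\alpha|x|^2\}.$$
The distance of the last set from $\partial O$ tends to infinity. Proposition 3.6 gives a hole attached to $P$ but not contained in it. This hole lies in $O$, together with any partner, which contradicts the maximality of $P$. □

Put $R'=(1-\epsilon)R$, and rescale the notions of Subsection 2.2:
$$F_R(K)=R'F(K/R'),\qquad [A]_R=R'[A/R'].$$
For sets of diameter at most $2MR$, Lemma 2.5 shows that $F_R$ is comparable to the diameter. Let $D=\ell^{2^{-i}}$, where $i\ge1$ is a bounded integer to be chosen at the end. For a droplet $X$, define $\chi(X)$ to be $F_R(X)$ if $\operatorname{diam}X\ge D$, and the number of its crowded holes otherwise. Let $Z(K)$ be the number of $Z$-holes of $K$.

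**Proposition 3.9** *Let $K_0$ be a hole, let $K_j$ be the merger of $K_{j-1}$ with a droplet $X_j$, and let $K$ be the last of the $K_j$. If $D^2\le\operatorname{diam}K\le2MR$, then*
$$F_R(K)\le(1+C\eta)\Big(\sum_j\chi(X_j)+\ell^{-1/2}Z(K)\Big).\tag{5}$$

*Proof.* Let $a=\operatorname{diam}K$, put the origin in $K_0$, and pick $z_j\in K_{j-1}\cap X_j$. We may assume that the last bracket in (5) is at most $Ca$. Call step $j$ *paid* if $\operatorname{diam}X_j\ge D$ or all holes of $X_j$ are crowded. At a paid step $\operatorname{diam}X_j\le C\chi(X_j)$. At any other step $X_j$ has fewer than $k$ holes.

*The construction.* We define increasing sets $W_j$, starting from $W_0=[B(\eta a)]_R$, with $W_j/R'$ stable and
$$F_R(W_j)\le C\eta a+\sum_{i\le j}\chi(X_i).\tag{6}$$
Since $a\le CF_R(K)$, by part 2 of Lemma 2.5 it is enough to show that $K\subset(1+C\eta)W_j$ for some $j$. In particular, we may assume that no $W_j$ is $\mathbb R^d$. With $r=\eta^{2n+3}a$, put
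$$g_j(y)=a\min\{t\ge1:y\in tW_j\},\qquad \tilde g_j(x)=\min_y\Big(g_j(y)+\frac{|x-y|^2}{2r}\Big).$$
Both functions are convex and $\eta^{-1}$-Lipschitz, and $g_j-\eta a/2\le\tilde g_j\le g_j$. The Moreau envelope $\tilde g_j$ is $C^{1,1}$, with Hessian at most $I/r$. If $y$ is the minimizer for $x$, then $\nabla\tilde g_j(x)=(x-y)/r$ is a subgradient of $g_j$ at $y$.

At an unpaid step let $W_j=W_{j-1}$. At a paid step let $y$ be the minimizer for $\tilde g_{j-1}(z_j)$, let $t=g_{j-1}(y)/a$, and set
$$W_j=\big[W_{j-1}\cup t^{-1}(y+Y)\big]_R .$$
Here $Y=X_j-z_j$ if $\operatorname{diam}X_j\ge D$. Otherwise $Y$ is the segment from $0$ to a point $v\in X_j-z_j$ that maximizes $v\cdot(z_j-y)$. In both cases $F_R(Y/t)\le\chi(X_j)$ and $y/t\in W_{j-1}$, which gives (6). Also $g_j\le g_{j-1}(y)$ on $y+Y$.

In the first case it follows that $\tilde g_j\le\tilde g_{j-1}(z_j)$ on $X_j$. In the second, the choice of $v$ gives, for $x\in X_j$,
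$$|x-y-v|^2\le|z_j-y|^2+(\operatorname{diam}X_j)^2,$$
and $\operatorname{diam}X_j<D\le\eta r$. So in both cases $\tilde g_j\le\tilde g_{j-1}(z_j)+\eta\operatorname{diam}X_j$ on $X_j$.

For a vector $q\in B(\eta)$, on which the sets $W_j$ do not depend, define
$$\varphi_j(x)=\tilde g_j(x)+\eta|x|^2/a+q\cdot x .$$
These functions decrease with $j$, equal $a$ at the origin, and are $2\eta^{-1}$-Lipschitz on $B(2a)$. Let $\Delta_j=4\eta\operatorname{diam}X_j$ at paid steps, and $\Delta_j=0$ otherwise. Then $\sum_j\Delta_j\le C\eta a$, and
$$\max_{X_j}\varphi_j\le\varphi_{j-1}(z_j)+\begin{cases}\Delta_j&\text{at a paid step},\\ 2k/\eta&\text{otherwise.}\end{cases}\tag{7}$$

*The level sets are barriers.* We claim that there is $S=s^{O(1)}$, with $S\ge2k/\eta$, such that for $(1+8\eta)a\le E\le(1+\sqrt\eta)a$,
$$\varphi_j\le E\text{ on the $Z$-holes of }K_j\quad\Longrightarrow\quad\varphi_j\le E+S\text{ on }K_j.\tag{8}$$
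This is trivial if $K_j$ has no $Z$-hole, since then $K_j\subset B(k)$. Otherwise we use Proposition 3.8, dropping the index $j$ from the functions.

Suppose first that $a\le\eta^3R$. Let $x\in K_j$ have $\varphi(x)>E$, and let $x'\in B(a)$ be its projection on $\{\varphi\le E\}$. Since $D^2\varphi\ge(2\eta/a)I$, this set lies in a ball of radius $a/\eta^2\le\eta R$ tangent to it at $x'$. Hence it lies in the tangent ball $B(o,r_*R/2)$. Proposition 3.8, applied to $|\cdot-o|^2/R$, gives $|x-x'|\le s^{O(1)}$, and (8) follows.

Suppose now that $a>\eta^3R$. We apply Proposition 3.8 to $\varphi$ itself, and only (4) needs checking. Let $x\in B(2a)$ be a point where $\nabla\tilde g$ is differentiable and $|\varphi(x)-E|\le R^{2/3}$. Let $y$ be its minimizer, and write
$$p=\nabla\tilde g(x),\qquad Q=D^2\tilde g(x),\qquad v=\nabla\varphi(x).$$
Then $a<g(y)\le(1+o(1))a$ and $|y|\le3a$. Near $y$ the function $g$ is homogeneous of degree one. Hence $p\cdot y=g(y)>a$, so $|p|\ge1/3$, while $|v-p|\le5\eta$. Also $\nabla\tilde g(x+ty)=p$ for small $t$, so $Qy=0$.

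Assume that the largest eigenvalue of $Q$ is at least $\eta/r$. Projection onto $v^\perp$ along $y$ has norm at most $C/\eta$, so $Q|_{v^\perp}$ has an eigenvalue at least $c\eta^3/r$. All eigenvalues of $D^2\varphi$ are at least $2\eta/a$, and $|v|\le2/\eta$. Therefore
$$\mathcal K(D^2\varphi,v)\ge c\,\eta^{2n+2}r^{-1}a^{1-n}=c\,\eta^{-1}a^{-n},$$
which implies (4).

Otherwise, the map $x\mapsto y$ has the invertible derivative $I-rQ$ at $x$. So $g$ has a second order expansion at $y$, with Hessian $Q'=Q(I-rQ)^{-1}\le Q/(1-\eta)$. The level surface of $g$ through $y$ is $(g(y)/a)\,\partial W_j$, and stability gives
$$\mathcal K(Q',p)\ge(1-o(1))(R')^{-n}\kappa(p/|p|).$$
Since $Q'y=0$, the cofactor matrix of $Q'$ is a multiple of $yy^{\mathsf T}$. Thus $\mathcal K(Q',v)$, as a function of $v$, is proportional to $(y\cdot v)^2/|v|^{n+2}$. It follows that $\mathcal K(Q',v)=(1+O(\eta))\mathcal K(Q',p)$. As $(1-\epsilon)^{-n}>1+\epsilon$ and $\kappa$ is continuous, (4) holds again. This proves (8).

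*The choice of $q$.* Let $T_j$ be the set of points of $K_{j-1}$ at which $\varphi_{j-1}$ is within $2S$ of its maximum over $K_{j-1}$. Call step $j$ *wide* if $X_j$ has a $Z$-hole, $z_j\in T_j$, and some $x\in T_j$ has $|x-z_j|>\ell/4$.

The vectors $q\in\mathbb R^d$ for which $z_j\in T_j$ form a convex set. If the step is wide, adding $5S(x-z_j)/|x-z_j|^2$ to $q$ leads out of this set. So $q$ is within $20S/\ell$ of its boundary. The proportion of such $q$ in $B(\eta)$ is at most $CS/(\eta\ell)$. We can therefore fix $q$ so that at most $CS\,Z(K)/(\eta\ell)$ steps are wide.

*The induction.* Let $E_0=(1+8\eta)a$. Put $E_j=\max(E_{j-1},\max_{X_j}\varphi_j)$ if $X_j$ has a $Z$-hole, and $E_j=E_{j-1}$ otherwise. Then $\varphi_j\le E_j$ on the $Z$-holes of $K_j$. We show that, as long as $E_{j-1}\le(1+\sqrt\eta)a$,
$$E_j\le E_{j-1}+\Delta_j+2S\cdot\mathbf 1\{\text{step $j$ is wide}\}.\tag{9}$$

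We may assume that $X_j$ has a $Z$-hole. If $\varphi_{j-1}(z_j)\le E_{j-1}-S$, then (9) follows from (7). Otherwise (8) shows that $z_j\in T_j$ and $\varphi_{j-1}(z_j)\le E_{j-1}+S$. For a wide step, (7) again gives (9).

In the remaining case $T_j\subset B(z_j,\ell/4)$. Since $\varphi_{j-1}(0)=a<E_{j-1}-3S$, Lemma 1.3 shows that at least $k$ holes of $K_{j-1}$ meet $T_j$. All holes that meet $T_j$ are therefore crowded. So are all holes of $X_j$ if $\operatorname{diam}X_j<D$, and hence the step is paid. Moreover, the maximum of $\varphi_{j-1}$ over $K_{j-1}$ is attained on a hole, and this hole is crowded and so belongs to $Z$. Thus $\varphi_{j-1}(z_j)\le E_{j-1}$, and (7) gives (9).

Summing (9), and using $Z(K)\le Ca\sqrt\ell$, we obtain inductively
$$E_j\le(1+C\eta)a+CS^2Z(K)/(\eta\ell)\le(1+C'\eta)a .$$
By (8), for the last $j$ we have $g_j\le(1+C\eta)a$ on $K$. That is, $K\subset(1+C\eta)W_j$. □

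Now let $K$ have diameter in $[MR,2MR]$. Descend its tree, always into the child with more holes. This presents $K$ as in Proposition 3.9, with $m(X_j)\le m(K)/2$ for all $j$. Do the same with every $X_j$ of diameter at least $D^2$, and so on. A cube of diameter $1$ contains fewer than $k$ centers of uncrowded holes, so $m(K)\le CR^d$, and the recursion has depth $O(\log R)$. Since $\eta\log R\to0$ and $\ell^{-1/2}|Z|\log R=o(R)$, we get
$$F_R(K)\le(1+o(1))\sum_{X\in\mathcal T_D}\chi(X)+o(R).\tag{10}$$
Here $\mathcal T_D$ is a family of subdroplets of diameter less than $D^2$, built from disjoint sets of holes.

A member $X$ of $\mathcal T_D$ with diameter at least $D$ consists of crowded holes, because $D\ge k$ and $D^2\le\ell$. Call such an $X$ *thin* if it lies within $\epsilon\operatorname{diam}X$ of a segment contained in it, and *thick* otherwise. A thin $X$ lies in the hull of that segment and two small balls at its ends, so $\chi(X)\le(1+C_\mu\epsilon)m(X)$. For a thick $X$ we only know that $\chi(X)\le C_\mu\operatorname{diam}X$.

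**Proposition 3.10** *There is $i_0=i_0(\epsilon)$ such that, for some $D=\ell^{2^{-i}}$ with $1\le i\le i_0$, the diameters of the thick members of $\mathcal T_D$ sum to at most $\epsilon\nu$.*

*Proof.* Let $\omega(A)$ be the integral over the sphere of the support function $h_A$. Consider a merger of $A$ and $A'$, with $\operatorname{diam}A'\le\operatorname{diam}A$ and the origin at a common point. Its *loss* is
$$\omega(A)+\omega(A')-\omega(\operatorname{conv}(A\cup A'))=\int\min(h_A,h_{A'})\ge0 .$$
Suppose that there are $x\in A$ and $y\in A'$, both of length at least $(\epsilon/10)\operatorname{diam}A'$, such that the angle between $x$ and $-y$ is at least $\epsilon/10$. Then the loss is at least $c\operatorname{diam}A'$. If there is no such pair, the merged set lies within $(\epsilon/2)\operatorname{diam}A$ of the segment joining the points of $A$ and $A'$ farthest from the origin.

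Descend the tree of a thick $X$, always into the child of larger diameter, until the diameters of the discarded children sum to more than $(\epsilon/2)\operatorname{diam}X$. Each node split on the way has diameter at least $\frac12\operatorname{diam}X$, and $X$ lies within $(\epsilon/2)\operatorname{diam}X$ of it. Since $X$ is thick, the first alternative holds at each of these mergers. Their total loss is thus at least $c\operatorname{diam}X$.

For a given $D$, these mergers produce sets with diameters in $[D/2,D^2)$. So each merger is counted for at most two values of $i$. All of them occur within subdroplets consisting of crowded holes. The losses in a droplet sum to at most the total of $\omega$ over its holes, so all these losses together are at most $C\nu$. The constants do not depend on $i_0$, and averaging over $i\le i_0$ gives the result for large $i_0$. □

With this $D$, part 4 of Lemma 2.5 and (10) yield
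$$(1-\epsilon)(\Gamma-\epsilon)R\le F_R(K)\le(1+C_\mu\epsilon)\nu+o(R).$$
Hence, outside the event in (3), a droplet of diameter in $[MR,2MR]$ can exist only if $\nu\ge(\Gamma-C_\mu\epsilon)R$. By (1) and (3), such a droplet exists with probability at most $\lambda^{(\Gamma-C_\mu\epsilon)R}$, after enlarging $C_\mu$. Since $\epsilon$ was arbitrary, Lemma 3.3 follows, and the proof of Theorem 3.1 is complete. □
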